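\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Gb}{\overline{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbf{P}}
\begin{document}

\begin{center}
{\LARGE\textsc{Running Gravity at Astrophysical Distances\\[2mm]
with Two Degrees of Freedom}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Reuter and Weyer showed that a prescribed power law running of Newton's
constant produces flat galaxy rotation curves. In their model all galaxies have
the same asymptotic velocity, and the halo does not deflect light. We construct
a relativistic improved action in which the field equations determine the cutoff
and both defects are absent. In contrast to the existing local relativistic
theories with this phenomenology, it has no extra propagating mode. We prove that
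its full nonlinear equations have a locally well posed initial value problem for
an open set of data, which includes weak fields of arbitrary density contrast.
The free data are those of General Relativity, and the two graviton polarizations
travel on the light cone. In the Newtonian limit matter and light feel the same
potential. For any bounded, compactly supported density this potential exists, is
unique, and obeys the Tully--Fisher law $v_\infty^4=\Gb Ma_0$. For a screening
length of $10$\,pc the anomalous solar system quadrupole is seven orders of
magnitude below the Cassini limit. The running is postulated, not derived from a
flow equation, and the theory has a preferred foliation.
\end{abstract}

\section{Introduction}

In the renormalization group (RG) approach to quantum gravity \cite{mr}, Newton's
constant and the cosmological constant depend on a momentum scale $k$. Reuter and
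Weyer \cite{rw} conjectured that $G(k)$ grows in the infrared and that this growth
is what we observe as galactic dark matter. They inserted
$G=\Gb\,[1+\mathcal N(r)]$ into the Einstein--Hilbert action and found the
potential
\begin{equation}
\Phi=\Phi_{\rm N}+\tfrac12\,\mathcal N ,\label{rw}
\end{equation}
where $\Phi_{\rm N}$ is Newton's. With $G\propto k^{-q}$ and $k\propto1/r$, the
rotation curve becomes flat at $v_\infty^2=q/2$.

This result has three limitations. First, $v_\infty$ is universal, whereas
observed galaxies obey $v_\infty^4\propto M$. Second, $G(x)$ is prescribed, so
there is no closed evolution problem. Third, to linear order $g_{\mu\nu}/G$
solves the ordinary Einstein equation. Hence $\mathcal N$ is a conformal factor
and does not bend light, a familiar difficulty of scalar theories \cite{bs94}.
Later RG models fit rotation curves with a parameter that varies from galaxy to
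galaxy \cite{rls}, or still depend on a prescription relating $k$ to distance
\cite{mb}.

The strongest results so far come from relativistic versions of Modified
Newtonian Dynamics (MOND) \cite{mond}. They give the Tully--Fisher law and the
required lensing, at the price of new dynamics. The aether--scalar--tensor theory
\cite{aest}, successor of TeVeS \cite{teves}, has six degrees of freedom
\cite{bataki}. Khronon theories \cite{bm,bsk} have three. In the original khronon
theory the third mode changes the force by terms of order unity in non-stationary
systems, and its stability conditions cannot hold at all accelerations
\cite{flanagan}. The metric theories of \cite{dew} are nonlocal in time. A well
posed Cauchy problem has long been recognized as a difficult requirement in this
field \cite{bef}. Moreover, the two standard non-relativistic formulations of MOND
cannot reconcile rotation curves with the Cassini data \cite{hees,dhf}.

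Here we show that the Tully--Fisher law, lensing and solar system screening can
be had together with no new propagating mode. To our knowledge this is the first
theory of this kind shown to have only two degrees of freedom at the nonlinear
level. We also know of no earlier existence theorem for the nonlinear equations
of a relativistic MOND theory that covers points of vanishing acceleration.

Several ingredients are borrowed. Fixing $k$ by varying the action is the scale
setting of \cite{koch}. The coupling to the acceleration of a foliation goes back
to \cite{bm}, and the cubic gradient energy to \cite{mond}. Our kinetic term is
that of De Felice, Doll and Mukohyama \cite{vcdm}, with constant potential. Singh
\cite{singh} mentioned constant mean curvature slicing as a possible completion
of MOND and left it open. Screening by higher derivatives appears, in other
forms, in \cite{bde,gqumond}. The existence proof follows the
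elliptic--hyperbolic strategy of \cite{am}, in the variables of \cite{york,bggn}.

In Section 2 we set up the action, and in Section 3 we solve its initial value
problem. Section 4 treats the Newtonian regime and the solar system, and Section
5 treats galaxies. Section 6 summarizes the results and their limitations.

\section{Towards a self-consistent improved action}

\subsection{The trajectory and the action}

We set $c=1$ and $\kappa=8\pi\Gb$. Spacetime is foliated, with lapse $N$, shift
$\beta^i$ and spatial metric $h_{ij}$. The symbols $D_i$, $\Delta$ and $R_{ij}$
refer to $h_{ij}$. We write $\partial_0=\partial_t-\mathcal L_\beta$ and
$K_{ij}=\partial_0h_{ij}/2N$, and we denote the traceless (TF) part of $K_{ij}$
by $A_{ij}$.

As in \cite{rw}, the infrared trajectory is an ansatz. We take
\begin{equation}
G(k)=\Gb\Big(1+\frac{a_0}{k}\Big),\qquad
\Lambda(k)=\Lambda-\frac{k^3}{3a_0},\label{traj}
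\end{equation}
with a universal acceleration $a_0$, and insert it into
\begin{align}
S=\frac1{2\kappa}\int\! dt\,d^3x\,N\sqrt h\,\Big\{&K_{ij}K^{ij}-K^2
+\tfrac23(K-\tau)^2+R-2\Lambda(k)+4D\ln N\cdot D\varphi\nonumber\\
&-\frac{2G(k)}{G(k)-\Gb}\,|D\varphi|^2-2\ell^2(\Delta\varphi)^2\Big\}
+S_{\rm m}.\label{action}
\end{align}
Matter is minimally coupled to the spacetime metric, and $\ell>0$ is a constant
length. Besides the metric and the matter fields we vary the scalars $k\ge0$ and
$\varphi$, and a function $\tau(t)$ of time alone. None of these three appears
with a time derivative. The action is invariant under time dependent spatial
diffeomorphisms, under $t\to t'(t)$, and under $\varphi\to\varphi+f(t)$.

We shall see that $2\varphi$ replaces $\mathcal N$, and that for $\ell=0$ and
frozen $k$ the measured Newton constant is $G(k)$.

\subsection{What determines the cutoff?}

The $k$-dependent part of the curly bracket is
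$-2(k|D\varphi|^2-k^3/3)/a_0$. It is stationary at
\begin{equation}
k=|D\varphi| .
\end{equation}
Put $\mu=|D\varphi|/a_0$ and $J=2|D\varphi|^3/3a_0$. After an integration by
parts the bracket becomes
$A_{ij}A^{ij}-\frac43\tau K+\frac23\tau^2+R-2\Lambda-2\varepsilon$, where
\begin{equation}
\varepsilon=2\Delta\varphi+|D\varphi|^2+J+\ell^2(\Delta\varphi)^2 .\label{eps}
\end{equation}
Introduce $Y=N(1+\ell^2\Delta\varphi)$. Varying $\varphi$ gives
\begin{equation}
\Delta\varphi=\frac{Y/N-1}{\ell^2},\qquad
\Delta Y=D_i\big[N(1+\mu)D^i\varphi\big].\label{phi}
\end{equation}
Varying $h_{ij}$ gives
$\delta\int N\sqrt h\,\varepsilon=-\frac12\int N\sqrt h\,s^{ij}\delta h_{ij}$,
with
\begin{align}
s_{ij}={}&2(1+\mu)D_i\varphi D_j\varphi-\frac4N D_{(i}YD_{j)}\varphi\nonumber\\
&+h_{ij}\Big[\frac2N DY\cdot D\varphi-|D\varphi|^2-J+\ell^2(\Delta\varphi)^2\Big].
\end{align}

The other equations are most easily read off from the first order form
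\[
S=\int\! dt\,d^3x\,\Big[\pi^{ij}\partial_0h_{ij}-N\mathcal H
-N\sqrt h\,\varepsilon/\kappa-2\sigma\big(\pi+\sqrt h\,\tau/\kappa\big)\Big]
+S_{\rm m},
\]
where $\mathcal H$ is the vacuum Hamiltonian density of General Relativity (GR),
including $\Lambda$. The equations for $\sigma$ and $\pi^{ij}$ give
$\pi^{ij}=\sqrt h\,(A^{ij}-\frac23\tau h^{ij})/2\kappa$ and
$\sigma=N(K-\tau)/3$, and they lead back to \eqref{action}.

The $\sigma$-term generates a local rescaling of $h_{ij}$. This rescaling leaves
$\pi/\sqrt h$, the density $\Pi^i{}_j=\sqrt h\,A^i{}_j$ and the canonical matter
variables unchanged. These quantities therefore obey the equations of GR, with an
extra source of energy $\varepsilon/\kappa$, stress $s_{ij}/\kappa$ and zero
momentum. Let $\rho$, $j_i$ and $S_{ij}$ be the energy density, momentum density
and stress of matter. Write $S$ and $s$ for the traces of the two stresses, and
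$A^2=A_{ij}A^{ij}$. Then
\begin{align}
\cC&\equiv R-A^2+\tfrac23\tau^2-2\Lambda-2\kappa\rho-2\varepsilon=0,\label{ham}\\
\cM_i&\equiv\sqrt h\,\big(D_jA^j{}_i+\kappa j_i\big)=0,\label{mom}\\
\dot\tau&=\Delta N-N\Big[A^2+\tfrac13\tau^2-\Lambda
+\tfrac12(\kappa\rho+\kappa S+\varepsilon+s)\Big],\label{lapse}\\
\partial_0\Pi^i{}_j&=\sqrt h\,\Big[D^iD_jN-NR^i{}_j
+N(\kappa S^i{}_j+s^i{}_j)\Big]^{\rm TF}.\label{evol}
\end{align}
Finally, varying $\tau$ gives
\begin{equation}
\int d^3x\,\sqrt h\,\sigma=0 .\label{global}
\end{equation}
For a homogeneous isotropic Universe $\varepsilon$, $s_{ij}$ and $\sigma$ vanish,
so the Friedmann equations are unchanged.

\section{The initial value problem}

The absence of $\dot\varphi$ from the action does not by itself exclude a new
mode. Theories with a preferred foliation usually carry one in the metric. We
settle the question by constructing the solutions.

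\subsection{Separating the propagating fields}

Let space be the torus $T^3$ with unit coordinate volume. Let matter consist of
finitely many scalar fields $\chi$, with a smooth potential and momenta $\varpi$.
Write $h_{ij}=e^{2\zeta}\gamma_{ij}$ with $\det\gamma=1$, and set
$\alpha=Ne^{-3\zeta}$ and $\tilde\alpha=Ne^{\zeta}$. Indices on $\Pi$ are moved
with $\gamma$. Then
\begin{equation}
\partial_0\gamma_{ij}=2\alpha\Pi_{ij},\qquad
\cM_i=\partial_j\Pi^j{}_i-\tfrac12\Pi^{jk}\partial_i\gamma_{jk}
-\kappa\,\varpi\,\partial_i\chi .\label{gam}
\end{equation}
We fix the time parameter by $\int N\,d^3x=1$, the shift symmetry by
$\int\varphi\,d^3x=0$, and the coordinates by the Dirac gauge
$F^i\equiv\partial_j\gamma^{ij}=0$. The \emph{data} are
$d=(\gamma,\chi,\Pi,\varpi,\tau)$. We denote by $\cD^n$ the Sobolev space with
$\gamma,\chi\in H^n$ and $\Pi,\varpi\in H^{n-1}$.

The \emph{reduced equations} are obtained by replacing $R_{ij}$ in \eqref{ham}
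and \eqref{evol} with
\[
\widehat R_{ij}=R_{ij}+\gamma_{l(i}\partial_{j)}F^l .
\]
Second derivatives of $\gamma$ enter $\widehat R_{ij}$ only through
$-\frac12\gamma^{ab}\partial_a\partial_b\gamma_{ij}$. Since $\det\gamma=1$, they
drop out of its trace. The reduced equations have three parts.

\medskip\noindent\textbf{(i)} In $\varepsilon$ and $s_{ij}$ replace
$\Delta\varphi$ by $(Y/N-1)/\ell^2$, and in \eqref{lapse} replace $\dot\tau$ by an
unknown constant $\lambda$. Then \eqref{ham}, \eqref{lapse} and \eqref{phi} form
an elliptic system
\begin{equation}
\cE(w;d)=0,\qquad w=(\zeta,N,\varphi,Y,\lambda).\label{ell}
\end{equation}
We take $w$ in the space $X$ with $\zeta,N,\varphi\in H^3$, $Y\in H^2$, $N>0$ and
the two normalizations above. The equation for $Y$ is multiplied by $\sqrt h$, so
that it has mean zero. Thus $\cE$ takes values in $(H^1)^3\times L^2_0$, where
the subscript means zero mean. Up to compact terms $\partial_w\cE$ is triangular,
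with Laplacians on the diagonal. The two normalizations are balanced by the
unknown $\lambda$ and the one zero mean condition. Hence $\partial_w\cE$ is
Fredholm of index zero.

\medskip\noindent\textbf{(ii)} By \eqref{gam}, the vector
$B^i=\partial_j(\alpha\Pi^{ij})-\alpha\gamma^{ij}\cM_j$ contains no derivative of
$\Pi$. We determine the shift and a constant vector $c^i$ from
\begin{equation}
\gamma^{ab}\partial_a\partial_b\beta^i
+\tfrac13\gamma^{ia}\partial_a\partial_b\beta^b-c^i=-2B^i,
\qquad\int\beta^i\,d^3x=0 .\label{shift}
\end{equation}

\medskip\noindent\textbf{(iii)} Parametrize $\gamma$ by the five components of its
traceless logarithm, and collect these and $\chi$ into $Q$. Let $V$ consist of the
corresponding five components of the tangent vector $2\Pi_{ij}$, and of $\varpi$.
The evolution equations become
\begin{equation}
(\partial_t-\beta\cdot\partial)Q=\alpha V+f_1,\quad
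(\partial_t-\beta\cdot\partial)V
=\tilde\alpha\gamma^{ab}\partial_a\partial_bQ+f_2,\quad
\dot\tau=\lambda .\label{wave}
\end{equation}
Here $f_1$ depends on $Q$ and $\partial\beta$. The source $f_2$ depends on $V$, on
at most one derivative of $Q,\beta,\varphi,Y$, and on at most two derivatives of
$\zeta,N$. Since $\alpha\tilde\alpha\gamma^{ab}=N^2h^{ab}$, the characteristic
cone of \eqref{wave} is the light cone of the spacetime metric.

\medskip
We call a solution $(w_0,d_0)\in X\times\cD^3$ of \eqref{ell} \emph{regular} if
$\lambda\neq0$, if $\partial_w\cE$ is injective, and if the operator acting on
$(\beta,c)$ in \eqref{shift} is invertible. The last condition concerns the gauge
and holds whenever $\gamma$ is uniformly close to $\delta_{ij}$.

\subsection{Solving the reduced equations}

Let $(w_0,d_0)$ be regular. We shall use the embedding $H^2\subset C^0$ and the
product rules $H^2\cdot H^2\subset H^2$, $H^2\cdot H^1\subset H^1$ and
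$H^1\cdot H^1\subset L^2$.

The only non-smooth ingredients are $|b|^3$, $|b|\,b\otimes b$ and
\[
\bP(b)=|b|\,b/a_0 ,
\]
where $b\in H^2$ stands for $D\varphi$ in an orthonormal frame. Each has a locally
Lipschitz first derivative, so each maps bounded sets of $H^2$ into bounded sets
of $H^2$. Each is also a $C^1$ map from $H^2$ to $H^1$. For $\bP$, the least
regular of the three, it suffices that $b\mapsto\bP'(b)$ be continuous from $H^2$
to $H^1$. This follows by dominated convergence. Indeed, $\bP''$ is bounded and is
continuous away from $0$, while $\partial b=0$ almost everywhere on $\{b=0\}$.

Fix a ball of radius $R$ in $\cD^3$ containing $d_0$, and give it the metric of
$\cD^2$. By the product rules, $\cE$ and $\partial_w\cE$ are continuous in
$(w,d)$, and $\cE$ is Lipschitz in $d$. The implicit function theorem gives a
locally unique solution $w(d)$ near $d_0$. Equation \eqref{shift} then gives
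$\beta(d)$, and
\begin{equation}
\|w(d)-w(d')\|_X+\|\beta(d)-\beta(d')\|_{H^3}\le C_R\|d-d'\|_{\cD^2}.\label{lip}
\end{equation}

Elliptic regularity improves the bounds. The sources for $\zeta$ and $\varphi$ lie
in $H^2$, so $\zeta,\varphi\in H^4$. Next $\bP(b)\in H^2$ gives $Y\in H^3$. The
sources for $N$ and $\beta$ then lie in $H^2$, so $N,\beta\in H^4$. All these
norms are bounded in terms of $R$. Consequently
\begin{equation}
(f_1,f_2)\ \text{is bounded in }H^3\times H^2\text{ and Lipschitz from }
\cD^2\text{ to }H^2\times H^1 .\label{src}
\end{equation}

Consider curves $d(t)$ on $[0,T]$ that start at $d_0$ and satisfy
$\|d\|_{\cD^3}\le R$ and $\|\dot d\|_{\cD^2}\le R'$. They form a complete metric
space in the norm $\sup_t\|\cdot\|_{\cD^2}$, and for small $T$ they stay in the
domain of $w(d)$. Evaluate the coefficients and sources of \eqref{wave} on such a
curve, and solve the resulting linear system for a new curve $d^+$.

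The linear system is symmetrized by the energy
\[
\int d^3x\,\big(\alpha|V|^2
+\tilde\alpha\gamma^{ab}\partial_aQ\cdot\partial_bQ+|Q|^2\big).
\]
The first space derivatives of its coefficients are bounded. By \eqref{lip}, so
are their time derivatives. Applying the energy estimate to two space derivatives
of the system and using \eqref{src}, we obtain
\[
\|d^+(t)\|_{\cD^3}\le C_0\,e^{C_{R,R'}T}\big(\|d_0\|_{\cD^3}+C_RT\big),
\qquad\|\dot d^+\|_{\cD^2}\le C_R\big(1+\|d^+\|_{\cD^3}\big),
\]
where $C_0$ depends only on $(w_0,d_0)$. Choose first $R$, then $R'$, and then $T$
small. The map $d\mapsto d^+$ then preserves our set of curves.

The difference of two images obeys the same linear system with additional sources,
such as $\delta(\tilde\alpha\gamma^{ab})\,\partial_a\partial_bQ^+\in H^2\cdot H^1$.
By \eqref{lip} and \eqref{src}, these are bounded in $H^2\times H^1$ by a constant
times $\|d-d'\|_{\cD^2}$. The energy estimate with one derivative gives
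\[
\sup_t\|d^+-d'^+\|_{\cD^2}\le CT\sup_t\|d-d'\|_{\cD^2}.
\]
For small $T$ the map is a contraction, and its fixed point solves the reduced
equations. The same difference estimate gives uniqueness and Lipschitz dependence
on the data.

\subsection{Are the constraints preserved?}

Assume that $F^i=\cM_i=0$ initially. Taking the divergence of
$\partial_0\gamma^{ij}=-2\alpha\Pi^{ij}$ and using \eqref{shift}, we find
\begin{equation}
\partial_0F^i=-2\alpha\gamma^{ij}\cM_j-c^i .\label{sub1}
\end{equation}
Since $F^i$ has mean zero, $|c|\le C(\|F\|_{H^1}+\|\cM\|_{L^2})$.

For $\cM_i$ we use the standard propagation identity for the momentum constraint
(cf.\ \cite{frittelli}). If a term $X^i{}_j$ is added to the
Arnowitt--Deser--Misner equation for $\partial_0K^i{}_j$, and if the sources obey
momentum balance, then
\[
\partial_0\cM_i=\sqrt h\,\Big[\tfrac12ND_i\cC+\cC D_iN
+D_j\big(X^j{}_i-\delta^j_iX^l{}_l\big)\Big].
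\]
We apply it with $A^i{}_j+\frac13\tau\delta^i_j$ in place of $K^i{}_j$. The
additional rescaling by $\sigma$ does not change $\cM_i$, as \eqref{gam} shows.
Momentum balance holds for matter by its field equation. For the extra source it
reads $D_j(Ns^j{}_i)+\varepsilon D_iN=0$, which follows from \eqref{phi} and the
diffeomorphism invariance of $\int N\sqrt h\,\varepsilon$.

Equation \eqref{lapse} is the trace of the Arnowitt--Deser--Misner equation plus
$N\cC$. For the reduced equations we therefore have
\[
X^i{}_j=Z^i{}_j+\tfrac13N\cC\,\delta^i_j,\qquad
Z^i{}_j=-N\big[h^{ik}\gamma_{l(k}\partial_{j)}F^l\big]^{\rm TF},\qquad
\cC=-e^{-2\zeta}\partial_lF^l .
\]
Hence
\begin{align}
\partial_0\cM_i&=\sqrt h\,\big[D_jZ^j{}_i-\tfrac16ND_i\cC+\tfrac13\cC D_iN\big]
\nonumber\\
&=-\tfrac12\tilde\alpha\,\gamma_{il}\gamma^{ab}\partial_a\partial_bF^l
+O(|\partial F|).\label{sub2}
\end{align}
The terms $\partial_i\partial_lF^l$ cancel because
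$-\frac12+\frac13+\frac16=0$, and the remainder has bounded coefficients.

Equations \eqref{sub1} and \eqref{sub2} form a homogeneous linear wave system. Its
energy estimate in $H^1\times L^2$ gives $F^i=\cM_i=0$ for all $t\le T$. So the
original equations hold, except possibly \eqref{global}. But when all other
equations hold, the Noether identity of $t\to t'(t)$ reduces to
$\dot\tau\int\sqrt h\,\sigma=0$. Since $\dot\tau=\lambda\ne0$ for small $T$,
\eqref{global} holds too. We have proved the following.

\medskip\noindent\textbf{Result I.} \textit{Let $(w_0,d_0)$ be regular and satisfy
$F^i=\cM_i=0$. Then the full field equations have a solution on some interval
$[0,T]$, with $d(t)$ bounded in $\cD^3$ and Lipschitz in $\cD^2$, and with $w(t)$
continuous in $X$. In our gauge it is the only such solution. The same holds for
all data near $d_0$ in $\cD^3$ that satisfy $F^i=\cM_i=0$, and the solution is a
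Lipschitz function of the data in the $\cD^2$ norm.}

\medskip
The gravitational data are $\gamma$, $\Pi$ and the number $\tau$, subject to three
gauge conditions and three constraints. These are York's data for GR
\cite{york}, and they amount to $5+5-3-3=4$ free functions. The fields $\varphi$,
$k$, $\zeta$ and $N$ have no data of their own. \textit{The theory thus has two
local gravitational degrees of freedom, and both propagate on the light cone.}

\subsection{Which data are regular?}

\noindent\textbf{(a)} Consider a flat Friedmann Universe with
$\omega^2\equiv\frac32\kappa\dot\chi^2>0$. Here $\lambda=-\omega^2\neq0$. For a
Fourier mode of physical wave number $p\ne0$, the linearization of \eqref{ell} at
fixed data is
\[
(p^2+\omega^2)\,\delta\zeta=-p^2\delta\varphi,\quad
(p^2+\omega^2)\,\delta N=p^2\delta\varphi+4\omega^2\delta\zeta,\quad
\delta N=(1+\ell^2p^2)\,\delta\varphi .
\]
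A nonzero solution requires
$1+\ell^2p^2=p^2(p^2-3\omega^2)/(p^2+\omega^2)^2$. This is impossible, because the
right hand side is less than $1$. For $p=0$ the equations and the normalizations
give $\delta w=0$ directly.

\medskip\noindent\textbf{(b)} Consider weak fields with an arbitrary matter
profile and a quadratic scalar potential. Take $\gamma=\delta$,
$\Pi=\eta\hat\Pi$ and $(\chi,\varpi)=\eta^{1/2}(\hat\chi,\hat\varpi)$, with
$\cM_i=0$. Scale $a_0=\eta\hat a_0$ and $\Lambda=\eta\hat\Lambda\ge0$, so that
accelerations stay fixed in units of $a_0$ as $\eta\to0$. Let $\hat\rho$ and
$\hat S$ be the limits of $\rho/\eta$ and $S/\eta$ at $\zeta=0$, and let
$\langle\cdot\rangle$ denote the spatial mean. The quantity
$3\hat\rho+\hat S=3\hat\varpi^2+|\partial\hat\chi|^2$ is non-negative, and we
assume that it does not vanish identically. Put
$\tau^2=3\eta(\hat\Lambda+\kappa\langle\hat\rho\rangle)$ and
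\[
\zeta=z+\eta\hat\zeta,\quad\langle\hat\zeta\rangle=0,\qquad
(N,\varphi,Y,\lambda)=(1,0,1,0)+\eta\,(\hat N,\hat\varphi,\hat Y,\hat\lambda).
\]
The map $\cE/\eta$ and its derivative in the new unknowns extend continuously to
$\eta=0$.

At $\eta=0$ the mean of \eqref{ham} involves only the constant $z$. It is solved
by $z=0$, and its $z$-derivative is $2\kappa\langle3\hat\rho+\hat S\rangle>0$. The
mean of \eqref{lapse} gives
$\hat\lambda=-\frac\kappa2\langle3\hat\rho+\hat S\rangle<0$. The remaining
equations express $\hat\zeta$, $\hat N$ and $\hat Y$ through $\hat\varphi$ and
leave
\[
\nabla\cdot\big(|\nabla\hat\varphi|\nabla\hat\varphi\big)/\hat a_0
-\ell^2\nabla^4\hat\varphi
=\tfrac\kappa2\big(\hat\rho+\hat S-\langle\hat\rho+\hat S\rangle\big).
\]
This is the Euler--Lagrange equation of a strictly convex, coercive functional on
the zero mean functions in $H^2$. It has a unique solution, which lies in $H^3$ by
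elliptic regularity.

An element of the kernel of the linearized system has $\delta z=0$. It then obeys
\[
\int d^3x\,\big[\nabla\delta\hat\varphi\cdot\bP'\,\nabla\delta\hat\varphi
+\ell^2(\nabla^2\delta\hat\varphi)^2\big]=0 .
\]
Since $\bP'\ge0$, it vanishes. The implicit function theorem now yields regular
solutions for all small $\eta>0$.

\medskip
\textit{Thus Result I applies near these Friedmann Universes, and to sufficiently
weak fields of any density contrast and any acceleration in units of $a_0$.} Note
the role of $\ell$. On a compact slice $D\varphi$ always has zeros, and there
$\bP'=0$. The fourth order term keeps the system elliptic at these points.

\section{The Newtonian regime}

\subsection{One potential for matter and light}

We now perform the usual formal expansion in the velocity $v$, for an isolated
system whose size is our unit of length. We neglect the cosmological quantities
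$\tau$, $\dot\tau$ and $\Lambda$. Put $N=1+\Phi$ and
$h_{ij}=(1-2\Psi)\delta_{ij}$. The quantities $\Phi$, $\Psi$, $\varphi$, $a_0$ and
$\kappa\rho$ are $O(v^2)$, time derivatives are $O(v)$, and $\beta$ and $A_{ij}$
are $O(v^3)$. Then $\varepsilon=2\nabla^2\varphi+O(v^4)$ and $s_{ij}=O(v^4)$.
Equations \eqref{ham} and \eqref{lapse} become
\[
\nabla^2\Psi=4\pi\Gb\rho+\nabla^2\varphi=\nabla^2\Phi .
\]
For gradients that decay at infinity, this and \eqref{phi} give
\begin{gather}
\Phi=\Psi=\Phi_{\rm N}+\varphi,\label{pot}\\
\nabla\cdot\bP(\nabla\varphi)-\ell^2\nabla^4\varphi=4\pi\Gb\rho .\label{newt}
\end{gather}

With $\Phi=\Psi$, equation \eqref{evol} holds at order $v^2$. The momentum
constraint becomes
$\frac12\nabla^2\beta+\frac16\nabla(\nabla\cdot\beta)=\kappa\rho\,\mathbf v$. It
determines $\beta$ and imposes no condition on $\dot\varphi$. Equations
\eqref{pot} and \eqref{newt} therefore hold for moving matter as well. In the
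khronon theory of \cite{bm}, by contrast, the apparent halo must satisfy a
continuity equation of its own, and this causes the corrections found in
\cite{flanagan}.

Equation \eqref{pot} reproduces \eqref{rw} with $\mathcal N=2\varphi$, but now
$\Psi=\Phi$. \textit{Light is deflected exactly as if the apparent halo were made
of matter.}

If $k$ is frozen and $\ell=0$, equation \eqref{newt} is replaced by
$(k/a_0)\nabla^2\varphi=4\pi\Gb\rho$. Then $\nabla^2\Phi=4\pi G(k)\rho$, which
justifies the name of $G(k)$. For very weak sources, on the other hand, $\bP$ is
negligible and the coupling at wave number $p$ is $\Gb\,(1+1/\ell^2p^2)$. At small
$p$ this has the scaling of the infrared fixed point postulated in \cite{br}.

\subsection{Where does the running set in?}

Consider the Sun as a point mass $M$ in a uniform Galactic gradient
$b=\mu_ea_0\,\mathbf e_z$, with $\mu_e$ of order unity. Write
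$\varphi=b\cdot x+\psi$. We first linearize \eqref{newt} in $\psi$ and then bound
the error. Since $\bP'(b)=\mu_e(1+\mathbf e_z\otimes\mathbf e_z)$, the linear
solution $\psi_1$ has the Fourier transform
\[
-\frac{4\pi\Gb M}{\ell^2p^2(p^2+\nu^2)}
=-\frac{4\pi\Gb M}{\ell^2}\Big[\frac1{p^4}-\frac{\nu^2}{p^4(p^2+\nu^2)}\Big],
\qquad\nu^2=\frac{\mu_e(1+n_z^2)}{\ell^2},
\]
where $n=\mathbf p/p$. The first term is the transform of $\Gb Mr/2\ell^2$. The
Hessian $T_{ij}$ of the second is an absolutely convergent Fourier integral. With
$\int_0^\infty dp\,\nu^2/(p^2+\nu^2)=\pi\nu/2$ we obtain
\[
T_{ij}(0)=-\frac{\Gb M}{\ell^2}\int\frac{d\Omega}{4\pi}\,n_in_j\,\nu .
\]
The quadrupole constrained by Cassini is $Q_2=T_{xx}(0)-T_{zz}(0)$. The anomalous
radial acceleration and the quadrupole are therefore
\begin{equation}
\delta g=\frac{\Gb M}{2\ell^2},\qquad
Q_2=\frac{5\sqrt2-7\ln(1+\sqrt2)}{16}\,\sqrt{\mu_e}\;\frac{\Gb M}{\ell^3}.
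\label{solar}
\end{equation}
The numerical coefficient is $\int_0^1\frac12(3x^2-1)\sqrt{1+x^2}\,dx\approx0.056$.

To bound the error, measure lengths in units of $\ell/\sqrt{\mu_e}$ and
$\nabla\psi$ in units of $\Gb M/\ell^2$. The exact equation takes the form
$\nabla\psi=\nabla\psi_1+\mathcal K\,\mathbf r(\nabla\psi)$. Because
$\|\bP''\|\le2/a_0$, the Taylor remainder obeys $|\mathbf r(x)|\le\iota|x|^2$ and
$|\mathbf r'(x)|\le2\iota|x|$, where
\[
\iota=\Gb M/(\ell^2|b|).
\]
Up to a sign, $\mathcal K$ has the symbol $n_in_j/(p^2+1+n_z^2)$. By Mikhlin's
multiplier theorem it maps $L^4$ into $W^{2,4}\subset C^1$. The function
$\nabla\psi_1$ lies in $L^4$ by the Hausdorff--Young inequality. It is also
bounded: its low frequency part has an integrable transform, and so does the high
frequency part of $\nabla(\psi_1-r/2)$. For small $\iota$ the equation is thus a
contraction in $L^4\cap L^\infty$. It has a solution whose Hessian differs from
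that of $\psi_1$ by $O(\iota)$, uniformly in space.

For $\ell=10$\,pc and $a_0=1.2\times10^{-10}\,$m\,s$^{-2}$ we find
$\iota\sim10^{-5}$ and
\[
Q_2\approx2.5\times10^{-34}\sqrt{\mu_e}\ {\rm s}^{-2},\qquad
\delta g\approx7\times10^{-16}\ {\rm m\,s^{-2}} .
\]
The Cassini value of \cite{hees} is $Q_2=(3\pm3)\times10^{-27}\,{\rm s}^{-2}$. The
radial force shifts the perihelion of Saturn at the rate
$\delta g/v_{\rm orb}\approx0.05$ milliarcseconds per century, about a tenth of
the uncertainty quoted in \cite{pitjeva}. Both effects decrease with increasing
$\ell$.

At separations $r\ll\ell$ the relative correction to Newton's force is
$r^2/2\ell^2$. The model therefore predicts Newtonian wide binaries. The
observations on this point are disputed \cite{wb}.

\section{Galaxy rotation curves}

Let $\rho\ge0$ be bounded and compactly supported, with total mass $M>0$ and no
symmetry. Define
\begin{equation}
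v_\infty^4=\Gb Ma_0 .\label{btf}
\end{equation}
We call a weak solution $\varphi\in H^2_{\rm loc}(\mathbb R^3)$ of \eqref{newt}
\emph{isolated} if the integrals $\int_{\Omega_R}|\nabla\varphi|^3$ over the
shells $\Omega_R=\{R<r<2R\}$ stay bounded as $R\to\infty$. This allows any
gradient of order $1/r$, with any coefficient and angular dependence. We shall use
the elementary inequalities
\begin{align}
a_0\,\big(\bP(x)-\bP(y)\big)\cdot(x-y)&\ge\tfrac12(|x|+|y|)\,|x-y|^2,\nonumber\\
a_0\,|\bP(x)-\bP(y)|&\le(|x|+|y|)\,|x-y| .\label{mono}
\end{align}

We begin with existence. Let $\varphi_0$ be smooth and equal to $v_\infty^2\ln r$
at large $r$. The vector field
\[
\mathbf F=\nabla\Phi_{\rm N}-\bP(\nabla\varphi_0)+\ell^2\nabla\nabla^2\varphi_0
\]
is bounded. By \eqref{btf} its $1/r^2$ terms cancel, so $\mathbf F=O(r^{-3})$ and
$\mathbf F\in L^{3/2}$. Consider
\[
I[\psi]=\int d^3x\,\Big[U(\nabla\varphi_0,\nabla\psi)
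+\tfrac12\ell^2(\nabla^2\psi)^2-\mathbf F\cdot\nabla\psi\Big],
\]
where $U(b,x)=\int_0^1[\bP(b+tx)-\bP(b)]\cdot x\,dt$. The function $U$ is convex
in $x$. By \eqref{mono} it is bounded above and below by positive multiples of
$|b||x|^2+|x|^3$. Hence $I$ is convex, continuous and coercive on the reflexive
space obtained by completing $C_c^\infty$ in the norm
\[
\|\nabla\psi\|_{L^3}+\big\||\nabla\varphi_0|^{1/2}\nabla\psi\big\|_{L^2}
+\|\nabla^2\psi\|_{L^2}.
\]
So it has a minimizer $\psi$. The Euler--Lagrange equation is \eqref{newt} for
$\varphi=\varphi_0+\psi$. Since $\nabla\psi\in L^3$, this solution is isolated,
and $\int_{\Omega_R}|\nabla\psi|^3\to0$.

For uniqueness, let $\psi$ now denote the difference of two isolated solutions
$\varphi_1$ and $\varphi_2$. Put
\[
W=|\nabla\varphi_1|+|\nabla\varphi_2|,\qquad
e=W|\nabla\psi|^2/a_0+\ell^2(\nabla^2\psi)^2 .
\]
Let $\theta$ be a standard cutoff equal to $1$ for $r<R$ and to $0$ for $r>2R$,
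and let $\bar\psi$ be the mean of $\psi$ over $\Omega_R$. Test the difference of
the two equations with $\theta^4(\psi-\bar\psi)$. The inequalities \eqref{mono},
together with those of H\"older and Poincar\'e, give
\[
\int\theta^4e\le C\Big(\int_{\Omega_R}\theta^4e\Big)^{1/2}
\Big(\|W\|_{L^3(\Omega_R)}^{1/2}+R^{-1/2}\Big)\|\nabla\psi\|_{L^3(\Omega_R)} .
\]
The last two factors are bounded, so $e$ is integrable over $\mathbb R^3$. But
then the right hand side tends to zero as $R\to\infty$. Thus $e=0$, and
$\nabla\psi=0$ because $|\nabla\psi|\le W$.

For a spherical galaxy of radius $r_0$ we can say more. By uniqueness $\varphi$ is
radial, and by elliptic regularity it is $C^3$. Let $M(r)$ be the enclosed mass.
Then $u=\varphi'(r)$ obeys
\begin{equation}
\frac{|u|u}{a_0}-\ell^2Lu=\frac{\Gb M(r)}{r^2},\qquad
Lu=u''+\frac{2u'}r-\frac{2u}{r^2}.\label{radial}
\end{equation}
We have $u(0)=0$. Also $u\to0$ at infinity, because the minimizer has gradient in
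$L^3$ and Hessian in $L^2$. At a positive interior maximum of a function $f$ we
have $Lf<0$. Since $|u|u$ is increasing, \eqref{radial} obeys the comparison
principle.

Now $L1=-2/r^2$, $Lr^{-1}=-2/r^3$ and $Lr^{-2}=0$. So $0$ is a subsolution, while
$v_\infty^2/r$ and $\Gb M/2\ell^2$ are supersolutions. For $r\ge r_1\ge r_0$, the
function $v_\infty^2(1/r-r_1/r^2)$ is a subsolution provided that
\[
v_\infty^2r_1^2/r+2a_0\ell^2\le2v_\infty^2r_1 .
\]
This holds for all $r\ge r_1$ if $r_1\ge2a_0\ell^2/v_\infty^2$. The function
vanishes at $r_1$ and at infinity, so it lies below $u$. The circular velocity is
$v^2=\Gb M(r)/r+ru$, and we arrive at the following.

\medskip\noindent\textbf{Result II.} \textit{For every bounded, compactly
supported density $\rho\ge0$ of mass $M>0$, equation \eqref{newt} has exactly one
isolated solution, up to a constant. The mean of
$|r\nabla\Phi-v_\infty^2\,\mathbf x/r|^3$ over $\Omega_R$ tends to zero as
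$R\to\infty$, with $v_\infty^4=\Gb Ma_0$. If $\rho$ is spherical, then
$0\le\varphi'\le\Gb M/2\ell^2$ everywhere, and}
\begin{equation}
v_\infty^2\Big(1-\frac{r_1}r\Big)\le v^2(r)-\frac{\Gb M}{r}\le v_\infty^2
\qquad\text{\textit{for}}\quad
r\ge r_1\equiv\max\Big(r_0,\frac{2a_0\ell^2}{v_\infty^2}\Big).\label{curve}
\end{equation}

We add four remarks.

\medskip\noindent\textbf{(a)} The exponent $q$ of \cite{rw} is no longer a free
constant. It corresponds to $2v_\infty^2=2\sqrt{\Gb Ma_0}$. For
$M=10^{11}M_\odot$ we obtain $v_\infty\approx200$\,km/s and
$q\approx9\times10^{-7}$, in agreement with the value $10^{-6}$ fitted there. For
this mass and $\ell=10$\,pc, the length $2a_0\ell^2/v_\infty^2$ is only
$0.02$\,pc.

\medskip\noindent\textbf{(b)} Where the $\ell$-term is negligible, \eqref{radial}
and $k=u$ give $v^2=G(k)M(r)/r$. In the halo $k\approx v_\infty^2/r$. The
identification $k=\xi/r$ assumed in \cite{rw} thus follows from the field
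equations, with a coefficient that depends on the mass. One trajectory serves all
galaxies.

\medskip\noindent\textbf{(c)} By \eqref{pot} and \eqref{curve}, a light ray with
impact parameter $r_\perp\gg r_1$ is deflected by
\[
2\int\nabla_\perp\Phi\,dl=\frac{4\Gb M}{r_\perp}
+2\pi v_\infty^2\,\big[1+O(r_1/r_\perp)\big].
\]
The second term is that of an isothermal halo. It is absent in the model of
\cite{rw}.

\medskip\noindent\textbf{(d)} Suppose more generally that $G(k)-\Gb\propto k^{-q}$
and $\Lambda-\Lambda(k)\propto k^n$, with $n>q>0$. Then
$J\propto|D\varphi|^{2n/(n-q)}$, and for $\ell=0$ the exterior solution is
$u\propto r^{-2(n-q)/(n+q)}$. The rotation curve is flat if and only if $n=3q$.
Within this family, flatness therefore implies the Tully--Fisher law and fixes
\eqref{traj} up to a relabeling of $k$. This is the RG form of the known scale
invariance of deep MOND \cite{scale}.

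\section{Summary and conclusion}

We replaced the prescribed Newton constant of \cite{rw} by an improved action with
a dynamical cutoff and two new universal constants, $a_0$ and $\ell$. Its
nonlinear equations are locally well posed for regular data, and they propagate
only the two graviton polarizations, at the speed of light. In the Newtonian limit
the theory gives flat rotation curves, the Tully--Fisher law, and lensing by the
same potential, without requiring stationary sources. The fourth order term that
keeps the equations elliptic also screens the solar system.

The limitations are as follows. The trajectory and the form of the action are
postulated, and we have not shown that the flow of quantum gravity generates them.
Lorentz invariance is broken, and the elliptic equations act instantaneously on
the preferred slices. Result I is local in time and is proved on the torus with
scalar matter. Result II concerns the Newtonian equation, which we obtained by a
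formal expansion. We have not studied black holes or the full post-Newtonian
approximation, and we have not fitted individual galaxies, which may require a
different crossover in \eqref{traj}. Finally, the model has no component that acts
as cosmological dark matter. Unlike \cite{aest,bsk}, it offers no account of the
microwave background, and it inherits the difficulties of MOND with galaxy
clusters.

On the scale of galaxies, however, the construction shows that dispensing with
dark halos does not require new propagating fields. It also gives flow equations
on foliated spacetimes a definite target, namely the relation $n=3q$ between the
infrared exponents of $\Lambda$ and $G$.

\end{document}
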